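\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Maximal quantum contextuality from the spin of a Dirac electron in an electrostatic field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The standard eigenstates of the relativistic hydrogen atom are known to violate a noncontextuality inequality, with settings that depend on the state and by an amount that can be arbitrarily small. Here we prove that one fixed set of four observables gives the quantum maximum $2\sqrt2$ for all bound states, including superpositions and mixtures. This holds for every nuclear charge $Z\le137$ and for a general class of nonzero potentials with no symmetry. The observables are generated by spin and energy alone and, unlike those used before, do not mix positive and negative energies. For zero potential, the same class of observables has a noncontextual model. We also obtain maximal violation for the Dirac oscillator.
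\end{abstract}

\maketitle

\section{Introduction}

A hidden variable model is noncontextual if it gives each observable one value, whichever compatible observables are measured with it. Kochen and Specker (KS) showed that quantum systems of dimension three or more have no such model, and they constructed one for a qubit~\cite{KS}. Generalized measurements give a qubit a form of contextuality~\cite{Cabello03}, but it has been argued that this form differs from that of KS~\cite{GK}.

Chen \emph{et al.}~\cite{Chen} proposed that relativity makes a single spin-1/2 particle contextual. They showed that the eigenstates $|n\kappa m_j\rangle$ of the Dirac hydrogen atom violate a noncontextuality inequality of the Clauser-Horne-Shimony-Holt (CHSH) type, using constant $4\times4$ matrices adapted to the state. They also required that a measurable observable should not mix positive and negative energies. For this reason they left the free electron and the Dirac oscillator undecided. Later work has treated the momentum modes of a fermion~\cite{SCL}, the loss of contextuality under boosts~\cite{Hance}, and a CHSH analogue for a free electron that stays below $2\sqrt2$~\cite{DG}. To our knowledge, the theorem of Ref.~\cite{Chen} for bound electrons has not been improved.

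That theorem has two limitations, which we establish in Remarks 1 and 2. First, the violation is fragile. It can be arbitrarily small, and it disappears for some superpositions of degenerate states and for some eigenstates of every ion with $Z\ge69$. Second, every nontrivial constant matrix mixes positive and negative energies, in the Coulomb field as in free space. One could instead admit all operators on the positive-energy subspace, but this would say nothing about spin or relativity, since even a spinless particle is contextual in that sense. The question is therefore whether the \emph{measurable part of the spin} produces contextuality.

In this work, we answer this question for a general class of electrostatic potentials. The observables generated by the measurable spin and the energy are noncontextual when the potential is zero. For every other potential in the class they are maximally contextual, and a single choice of settings serves for all bound states. In the Schr\"odinger theory, the corresponding observables are noncontextual for every electrostatic potential.

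\section{Quantum contextuality for relativistic atoms and general potentials}

We set $\hbar$, the speed of light and the electron mass equal to one. On $\Hs=L^2(\mathbb R^3,\mathbb C^4)$, the Hamiltonian is
\begin{equation}
H=H_0+V(\vec r\,),\qquad H_0=\vec\alpha\cdot\vec p+\beta,
\end{equation}
with $\vec\alpha=\sigma_x\otimes\vec\sigma$ and $\beta=\sigma_z\otimes\openone$. The spin matrices are $\vec\Sigma=\openone\otimes\vec\sigma$. We assume that $V$ is real and that
\begin{equation}\label{V}
|V(\vec r\,)|\le \mathrm{const}+\sum_k\frac{a_k}{|\vec r-\vec r_k|},\qquad \lim_{r\to\infty}r^{1/2}V(\vec r\,)=0,
\end{equation}
with finitely many distinct centers $\vec r_k$ and $0\le a_k<1$. Then $H$ has a unique self-adjoint realization with domain in the Sobolev space $\mathsf H^{1/2}$~\cite{selfadj}. The domain consists of all $\psi\in\mathsf H^{1/2}$ with $(H_0+V)\psi\in\Hs$, because $H_0+V$ is symmetric on that set. It therefore contains $\mathsf H^1$ and is preserved by multiplication with bounded Lipschitz functions.

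We call $V$ \emph{admissible} if it satisfies (\ref{V}) and zero is not an eigenvalue of $H$. The Coulomb potential $-a/r$, with $a\simeq Z/137.036$, is admissible for $Z\le137$. So are the potentials of screened nuclei, extended nuclei and molecules, provided that no level lies exactly at zero.

Let $P$ project onto the positive-energy subspace $\Hs_+$, and let $h$ be the restriction of $H$ to $\Hs_+$. Following Ref.~\cite{Chen}, we call an observable \emph{measurable} if it commutes with $P$. The measurable, or even~\cite{Thaller}, part of the spin acts on $\Hs_+$ as
\begin{equation}
s_i=P\Sigma_iP,\qquad i=1,2,3.
\end{equation}
Let $\Al$ be the von Neumann algebra on $\Hs_+$ generated by the $s_i$ and the bounded functions of $h$. Its elements are the strong limits of polynomials in these operators, and all of them are measurable. Let $\Hs_b$ be the closed span of the eigenvectors of $H$ with $0<E<1$. A \emph{bound state} is any density operator supported on $\Hs_b$.

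We consider the noncontextuality inequality
\begin{equation}\label{CHSH}
\mathcal I=\langle AB\rangle+\langle BC\rangle+\langle CD\rangle-\langle DA\rangle\le2,
\end{equation}
where the observables take values $\pm1$, and $A$ and $C$ commute with $B$ and $D$. Its quantum maximum is $2\sqrt2$~\cite{Tsirelson}.

\medskip
\emph{Theorem.} Let $V$ be admissible and not zero almost everywhere. There are four observables in $\Al$ that give $\mathcal I=2\sqrt2$ in every bound state. More generally, for every $d\ge2$ and every unit vector $\Phi\in\mathbb C^d$, there is a unital $*$-homomorphism $\pi$ from the $d\times d$ matrices into $\Al$ such that
\begin{equation}\label{main}
\tr[\rho\,\pi(X)]=\langle\Phi|X|\Phi\rangle
\end{equation}
for every matrix $X$ and every bound state $\rho$. Both statements remain true if $\Hs_b$ is enlarged by finitely many arbitrary vectors of $\Hs_+$.

\medskip
\emph{Proof.} We construct a compact operator $T\in\Al$ that measures how far the spin departs from that of a free electron, and show that it is nonzero on every invariant subspace (Steps 1 and 2). Its eigenvectors decay faster than any energy eigenvector can (Steps 3 and 4). Every irreducible block of $\Al$ must then extend infinitely far beyond the bound states, which leaves room for the observables (Step 5).

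Below, $c$ denotes constants that may change from line to line. The function $\chi(r)$ is a smooth cutoff, equal to $0$ for $r\le r_0$ and to $1$ for $r\ge r_0+1$, where $r_0>\max_k|\vec r_k|$.

\medskip
\emph{Step 1: Comparison with the free electron.} Consider
\begin{equation}
(H-z)^{-1}-(H_0-z)^{-1}=-(H-z)^{-1}V(H_0-z)^{-1}.
\end{equation}
By Hardy's inequality, $V(H_0-z)^{-1}$ is bounded. The part of $V$ inside a large ball contributes a compact operator, by Rellich's theorem, and the rest contributes an operator of small norm. So the difference is compact, and $H$ has essential spectrum $|E|\ge1$. Hence $R=H^{-1}$ is bounded, and it differs from $R_0=H_0^{-1}$ by a compact operator.

The positive parts $PR$ and $P_0R_0$ then also differ by a compact operator, so $(P-P_0)R_0$ is compact. Let $X$ be a polynomial in $P$, $R$ and constant matrices, and let $X_0$ be the same polynomial for $V=0$. The operator $R_0^2=(1+p^2)^{-1}$ commutes with every factor of $X_0$. Replacing the factors one at a time from the right, we find that
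\begin{equation}\label{compact}
XR^2-X_0R_0^2\quad\text{is compact.}
\end{equation}

Define $G_{ij}=\frac12(s_is_j+s_js_i)$. For a free electron of momentum $\vec p$ and energy $E_p=\sqrt{1+p^2}$, we have $P_0=(1+H_0/E_p)/2$ and $P_0\beta P_0=P_0/E_p$. The component of $\vec\Sigma$ along $\vec p$ commutes with $P_0$. Any transverse component satisfies $\Sigma_\perp H_0\Sigma_\perp=2\beta-H_0$, so that $s_\perp^2=E_p^{-2}$. Thus
\begin{equation}\label{Gfree}
G_{ij}=\frac{\delta_{ij}+p_ip_j}{1+p^2}\qquad\text{for }V=0.
\end{equation}
It follows that the operators
\begin{equation}\label{rel}
[G_{ij},s_k],\qquad [s_k,h^{-1}],\qquad \det(G-1)
\end{equation}
vanish for $V=0$. Here the $3\times3$ determinant is expanded in any fixed order of factors. For general $V$, call these finitely many operators $X_\nu$, and put
\begin{equation}
T=\sum_\nu h^{-2}X_\nu^\dagger X_\nu h^{-2}\in\Al.
\end{equation}
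Extended by zero to $\Hs$, this is a polynomial in $P$, $R$ and $\vec\Sigma$. It is positive, and it is compact by (\ref{compact}).

\medskip
\emph{Step 2: $T$ does not vanish on any nonzero closed $\Al$-invariant subspace.} Suppose that it vanishes on such a subspace $\Fs$. Since $h^{-2}\Fs$ is dense in $\Fs$, all the operators (\ref{rel}) vanish on $\Fs$. There the $G_{ij}$ commute with $\Al$, and their joint spectrum consists of real symmetric matrices with an eigenvalue $1$. Choose a corresponding unit eigenvector $\vec n(G)$ as a Borel function of the matrix. On $\Fs$, define
\begin{equation}
\eta=\sum_in_i(G)s_i,\qquad e_i=\eta\,n_i(G).
\end{equation}
Then $\eta^2=\sum_{ij}n_iG_{ij}n_j=1$. The $e_i$ are self-adjoint, commute with each other and with $h$, and satisfy $\sum_ie_i^2=1$.

For $\psi\in\Fs$, let $\psi'=\sum_i\Sigma_ie_i\psi$. We have $P\psi'=\eta^2\psi=\psi$ and
\begin{equation}
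\|\psi'\|^2=\sum_{ij}\Big\langle\eta\psi,\;n_in_j\Big(\delta_{ij}+i\sum_k\epsilon_{ijk}s_k\Big)\eta\psi\Big\rangle=\|\psi\|^2.
\end{equation}
Therefore $\psi'=\psi$, that is,
\begin{equation}\label{sharp}
\sum_i\Sigma_ie_i=1\quad\text{on }\Fs.
\end{equation}

We now pass to generalized eigenfunctions, by the standard trace-class argument~\cite{SimonSG}. Let $w_k=(1+r^2)^{-k/4}$. The operator $f(\vec r\,)g(\vec p\,)$ belongs to the Schatten class $S_8$ whenever $f,g\in L^8$~\cite{SimonTI}. Since $(1+p^2)^{1/4}R$ is bounded, $w_1R\in S_8$. The identity
\begin{equation}
w_{k+1}R^{k+1}=w_1R\left[w_kR^k-i(\vec\alpha\cdot\nabla\ln w_k)\,w_kR^{k}R\right]
\end{equation}
and H\"older's inequality show that $wR^4$ is Hilbert-Schmidt, where $w=w_4$.

Let $\mathsf E$ be the joint spectral measure of $(h,\vec e\,)$ on $\Fs$, extended by zero. For bounded sets $\Delta$, the operator $w\mathsf E(\Delta)w$ has a finite trace $\mu(\Delta)$. The Radon-Nikodym theorem gives $w\mathsf E(\Delta)w=\int_\Delta\tau(E,\vec e\,)\,d\mu$, with $\tau\ge0$ of trace one. Insert this in (\ref{sharp}) and in $H\mathsf E(\Delta)=\int_\Delta E\,d\mathsf E$, and test against a countable dense set of smooth functions of compact support. For $\mu$-almost every $(E,\vec e\,)$, every $\psi$ in the range of $w^{-1}\tau(E,\vec e\,)$ then satisfies
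\begin{equation}\label{gen}
(H_0+V-E)\psi=0,\qquad(\vec\Sigma\cdot\vec e\,)\psi=\psi,\qquad\frac{\psi}{1+r^2}\in\Hs,
\end{equation}
in the sense of distributions. Since $\mu\ne0$, there is a nonzero such $\psi$.

Take the third axis along $\vec e$. The matrices $\alpha_1,\alpha_2$ anticommute with $\Sigma_3$, while $\alpha_3,\beta$ commute with it. So the Dirac equation splits into
\begin{subequations}
\begin{align}
(\alpha_1p_1+\alpha_2p_2)\psi&=0,\label{perp}\\
(\alpha_3p_3+\beta+V-E)\psi&=0.\label{par}
\end{align}
\end{subequations}
By (\ref{perp}), the average of $\psi$ against a test function of $x_3$ is a harmonic function on the plane. By (\ref{gen}), its $L^2$ norm on a disk of radius $\ell$ is $o(\ell^2)$. The interior gradient estimate then makes it constant. Hence $\psi$ depends only on $x_3$, and by (\ref{par}) so does $V\psi$. As $V\to0$ at infinity, $V\psi=0$. Now (\ref{par}) is a first-order ordinary differential equation with constant coefficients, so $\psi$ vanishes nowhere. Thus $V=0$ almost everywhere, contrary to the hypothesis.

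\medskip
\emph{Step 3: Decay of eigenvectors of $T$.} Let $\Hs_\gamma$ be the space with norm $\|\psi\|_\gamma=\|e^{\gamma r}\psi\|$. Call a vector \emph{fast} if it lies in $\Hs_\gamma$ for every $0<\gamma<1$.

We first show that $R$ and $P$ are bounded on these spaces, by an argument of Combes-Thomas type~\cite{CT}. Let $\varphi=\gamma\min(r,\ell)$, let $u=(H-iy)^{-1}f$ with $y$ real, and let $v=e^\varphi\chi u$. Then
\begin{equation}
(H_0-iy)v=e^\varphi\chi f-Vv-i(\vec\alpha\cdot\nabla\varphi)v-ie^\varphi(\vec\alpha\cdot\nabla\chi)u.
\end{equation}
The left side has norm at least $\|v\|$, and $\|u\|\le\|R\|\,\|f\|$. Choosing $r_0$ so that $|V|\le(1-\gamma)/2$ for $r\ge r_0$, we obtain $\|e^\varphi u\|\le c\|e^\varphi f\|$, uniformly in $y$ and $\ell$. Moreover,
\begin{equation}
e^\varphi(H-iy)^{-1}e^{-\varphi}=(H+i\vec\alpha\cdot\nabla\varphi-iy)^{-1}
\end{equation}
differs from $(H-iy)^{-1}$ by at most $2/y^2$ in norm when $|y|\ge2$. The strong principal value formula $2P-1=\pi^{-1}\int(H-iy)^{-1}dy$ therefore bounds $e^\varphi Pe^{-\varphi}$ uniformly in $\ell$. Letting $\ell\to\infty$ shows that $R$, $P$, and hence $T$, are bounded on $\Hs_\gamma$.

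We shall use the following fact twice.

\begin{quote}
(F) Let $X$ be self-adjoint and bounded on $\Hs$, and bounded on each $\Hs_\gamma$. Let $\phi=\sum_n\phi_n$ be fast, where $X\phi_n=x_n\phi_n$ and the distinct numbers $x_n$ accumulate at most at one point $x_*$. Then every $\phi_n$ with $x_n\ne x_*$ is fast.
\end{quote}

To prove (F), fix $n$ and $\gamma$. Put $Y=(X-x_*)/(x_n-x_*)$, and let $\Lambda\ge1$ bound its norm on $\Hs_\gamma$. Given $\delta>0$, set $\varepsilon=e^{-1/\delta}$. Choose a polynomial $q$ with $q(x_n)=1$ that vanishes at the finitely many other $x_j$ with $|x_j-x_*|>\varepsilon|x_n-x_*|$. With $c$ independent of $k$,
\begin{equation}
\|Y^kq(X)\phi-\phi_n\|\le c\,\varepsilon^k,\qquad\|Y^kq(X)\phi\|_\gamma\le c\,\Lambda^k.
\end{equation}
The norm of $\phi_n$ in the region $r>\ell$ is thus at most $c(\varepsilon^k+\Lambda^ke^{-\gamma\ell})$. For $k=\lceil\delta\ell\rceil$, this is $O(e^{-(\gamma-\delta\ln\Lambda)\ell})$. Since $\Lambda$ does not depend on $\delta$, and $\delta>0$ and $\gamma<1$ are arbitrary, (F) follows.

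Apply (F) with $X=T$, $x_*=0$ and $\phi$ of compact support. Such vectors are dense, so their projections onto a finite-dimensional eigenspace fill it. Hence every eigenvector of $T$ with nonzero eigenvalue is fast. By Step 2, every nonzero closed $\Al$-invariant subspace contains a nonzero fast vector.

\medskip
\emph{Step 4: No eigenvector of $H$ with $E>0$ is fast.} Results of this kind are known for Schr\"odinger and Dirac operators~\cite{FH,Carleman}. We give a proof that covers all $E>0$ under our hypotheses.

Let $\lambda=\sqrt{\max(0,1-E^2)}$, fix $\lambda<\gamma_1<\gamma_2<\gamma<1$, and now put $\varphi=\gamma r+N\ln r$ with $N\ge0$. We claim the Carleman estimate
\begin{equation}\label{carl}
\|r^{-1/2}e^\varphi u\|\le c\,\|e^\varphi(H_0-E)u\|
\end{equation}
for $u\in\mathsf H^1$ with compact support in $r\ge r_0$, where $c$ and $r_0$ do not depend on $N$.

Decompose $v=re^\varphi u$ into the partial waves of $H_0$~\cite{Thaller}, labeled by $\kappa=\pm1,\pm2,\ldots$. In each of them $v$ is a two-component function of $r$, and the norm on the right of (\ref{carl}) equals $\|Lv\|$, where
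\begin{equation}
L=\frac d{dr}-\varphi'-M(t),\qquad M(t)=\begin{pmatrix}t&1+E\\1-E&-t\end{pmatrix},\qquad t=\frac\kappa r.
\end{equation}
The eigenvalues of $M$ are $\pm\omega$, with $\omega^2=t^2+1-E^2$. It suffices to prove
\begin{equation}\label{carl2}
\|r^{-1/2}v\|\le c\|Lv\|+c\|v/r\|
\end{equation}
uniformly in $\kappa$ and $N$, because the last term is absorbed when $r_0$ is large. If $t\,dF/dt$ is bounded, then $dF(\kappa/r)/dr=O(1/r)$ uniformly in $\kappa$. Using a partition of unity in $t$, we may therefore treat two cases separately.

(i) Suppose that $\omega^2\le\gamma_2^2$ on the support of $v$. Then $t$ lies in a compact interval, and the eigenvalues of $\gamma+M$ have real part at least $\gamma-\gamma_2>0$. The Lyapunov equation $W(\gamma+M)+(\gamma+M)^{\mathsf T}W=1$ has a smooth positive definite solution $W(t)$. Integration by parts gives
\begin{equation}
-2\,\mathrm{Re}\langle Wv,Lv\rangle=\Big\langle v,\Big(1+\frac{2N}rW+\frac{dW}{dr}\Big)v\Big\rangle\ge\|v\|^2-c\|v\|\,\|v/r\|,
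\end{equation}
which implies (\ref{carl2}).

(ii) Suppose that $\omega^2\ge\gamma_1^2$ on the support of $v$, and take $\omega>0$. The projections $\Pi_\pm=(1\pm M/\omega)/2$ and the matrices $t\,d\Pi_\pm/dt$ are bounded. The functions $v_\pm=\Pi_\pm v$ obey
\begin{equation}
v_\pm'-g_\pm v_\pm=\Pi_\pm Lv+O(1/r)v,\qquad g_\pm=\varphi'\pm\omega.
\end{equation}
Integration by parts gives $\|v_\pm'-g_\pm v_\pm\|^2\ge\int(g_\pm^2+g_\pm')|v_\pm|^2dr$. Since $(r\omega)'=(1-E^2)/\omega$,
\begin{equation}\label{g}
g_\pm^2+g_\pm'=\Big(g_\pm-\frac1{2r}\Big)^2-\frac1{4r^2}+\frac1r\Big(\gamma\pm\frac{1-E^2}\omega\Big).
\end{equation}
For the lower sign, (\ref{g}) is at least $(\gamma-\lambda)/r-1/(4r^2)$. For the upper sign, $g_+\ge\gamma$, so it is at least $\gamma^2-c/r$ for large $r$. This gives (\ref{carl2}) and proves (\ref{carl}).

Now let $H\psi=E\psi$ with $\psi$ fast. Because $e^\varphi\psi\in\Hs$, the estimate (\ref{carl}) extends to $u=\chi\psi$, for which $(H_0-E)u=-Vu-i(\vec\alpha\cdot\nabla\chi)\psi$. By (\ref{V}), the term $Vu$ is absorbed on the left when $r_0$ is large. What remains is
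\begin{equation}
\|r^{N-1/2}e^{\gamma r}\chi\psi\|\le c\,(r_0+1)^N.
\end{equation}
Letting $N\to\infty$ gives $\psi=0$ for $r>r_0+1$. A solution of a Dirac equation with locally bounded potential on a connected open set vanishes identically if it vanishes on an open subset~\cite{Jerison}. Applying this on $\mathbb R^3\setminus\{\vec r_k\}$ gives $\psi=0$.

\medskip
\emph{Step 5: Construction of the observables.} Steps 3 and 4 have the following consequence.

\begin{quote}
(N) No nonzero closed $\Al$-invariant subspace is spanned by eigenvectors of $R$ whose eigenvalues accumulate at most at $1$.
\end{quote}

Indeed, such a subspace would contain a fast vector $\phi\ne0$. By (F) with $X=R$, the components of $\phi$ with $E\ne1$ are fast, so they vanish by Step 4. Then $\phi$ is a fast eigenvector with $E=1$, which Step 4 also excludes.

The eigenprojections of $T$ for nonzero eigenvalues have finite rank, so they are sums of minimal projections of $\Al$. By Step 2, the invariant subspace generated by their ranges is all of $\Hs_+$. Hence $\Al$ is a direct sum of type I factors:
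\begin{equation}
\Hs_+=\bigoplus_j\Fs_j\otimes\mathbb C^{d_j},\qquad\Al=\bigoplus_j\mathcal L(\Fs_j)\otimes\openone,
\end{equation}
where $\mathcal L$ denotes all bounded operators. Each multiplicity $d_j$ is finite, because $T$ is compact and nonzero on each block.

The projector onto $\Hs_b$ is in $\Al$, so $\Hs_b=\bigoplus_j\mathcal B_j\otimes\mathbb C^{d_j}$ for subspaces $\mathcal B_j\subset\Fs_j$. Bound-state energies accumulate at most at $1$. If $\mathcal B_j$ had finite codimension in $\Fs_j$, the $j$th block would therefore contradict (N). So the codimension is infinite. Adding finitely many vectors to $\Hs_b$ requires only finitely many more dimensions in each $\mathcal B_j$, since $d_j<\infty$.

We can thus choose closed subspaces $\mathcal G_j\supset\mathcal B_j$ of infinite dimension and infinite codimension. There are then unitaries $U_j:\mathbb C^d\otimes\mathcal G_j\to\Fs_j$ with $U_j(\Phi\otimes g)=g$ for all $g\in\mathcal G_j$. The map
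\begin{equation}\label{pi}
\pi(X)=\bigoplus_j\big[U_j(X\otimes\openone)U_j^\dagger\big]\otimes\openone
\end{equation}
is a unital $*$-homomorphism into $\Al$, and it satisfies (\ref{main}).

Finally, take $d=4$ and $\Phi=(|00\rangle+|11\rangle)/\sqrt2$, and set
\begin{subequations}\label{obs}
\begin{align}
A&=\pi(\sigma_x\otimes\openone),& B&=\pi\big(\openone\otimes(\sigma_z+\sigma_x)\big)/\sqrt2,\\
C&=\pi(\sigma_z\otimes\openone),& D&=\pi\big(\openone\otimes(\sigma_z-\sigma_x)\big)/\sqrt2.
\end{align}
\end{subequations}
In every bound state, $\mathcal I=\sqrt2\,\langle\Phi|\sigma_x\otimes\sigma_x+\sigma_z\otimes\sigma_z|\Phi\rangle=2\sqrt2$. \hfill$\blacksquare$

\medskip
By the last clause of the Theorem, every pure state of positive energy also reaches $2\sqrt2$, with settings adapted to it. This includes scattering wave packets in a repulsive potential. By (\ref{main}), any value of any noncontextuality inequality that is attained in finite dimension is attained by all bound states with common settings. There is also a fully state-independent test. The image under $\pi$ of the Peres-Mermin square consists of nine measurable observables. They give the value $6$, against the noncontextual bound $4$~\cite{Cabello08}, in every state on $\Hs_+$.

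\medskip
\emph{Remark 1.} Constant $4\times4$ matrices cannot give such a result. They probe only the reduced spinor state, with eigenvalues $\varrho_1\ge\dots\ge\varrho_4$. A violation of (\ref{CHSH}) requires $[A,C][B,D]\ne0$. In that case the two pairs act on the two factors of some decomposition $\mathbb C^4=\mathbb C^2\otimes\mathbb C^2$, and the CHSH operator has eigenvalues $\pm x,\pm y$ with $x^2+y^2=8$. Any violating value therefore obeys the bound of Verstraete and Wolf~\cite{VW},
\begin{equation}\label{VWb}
\mathcal I\le2\sqrt2\,\sqrt{(\varrho_1-\varrho_4)^2+(\varrho_2-\varrho_3)^2}.
\end{equation}

In the notation of Ref.~\cite{Chen}, take the Coulomb eigenstate with $n=\kappa$ and $m_j=1/2$. Its energy is $E=\sqrt{1-a^2/\kappa^2}$, and its upper and lower components have weights $(1\pm E)/2$. The reduced state has eigenvalues $\frac{1+E}4(1\pm\frac1{2\kappa-1})$ and $\frac{1-E}4(1\pm\frac1{2\kappa+1})$. For large $\kappa$, the right side of (\ref{VWb}) is
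\begin{equation}
2\sqrt{E^2+\Big(\frac{2\kappa+E}{4\kappa^2-1}\Big)^2}=2+\frac{1-4a^2}{4\kappa^2}+O(\kappa^{-3}).
\end{equation}
This is the value obtained in Ref.~\cite{Chen}, and it tends to $2$. For $a>1/2$, that is, for $Z\ge69$, no constant matrices give a violation once $\kappa$ is large.

The violation can fail in hydrogen too. The equal superposition of $m_j=\pm3/2$ in the level $2P_{3/2}$ is an energy eigenstate with reduced state $(1+E\beta)/4$. The right side of (\ref{VWb}) is then $2E<2$. In $\Al$, this state has explicit optimal settings. By the Wigner-Eckart theorem, the compression of $\vec s$ to the level is $(2+8E)\vec J/15$, and polynomials in these spin-3/2 matrices give every operator on the level. Label $m_j=\frac32,\frac12,-\frac12,-\frac32$ by $00,01,10,11$. The matrices in (\ref{obs}), extended by the identity outside the level, then give $2\sqrt2$.

\medskip
\emph{Remark 2.} For admissible $V$, the only measurable constant matrices are multiples of the identity. If $[\Gamma,P]=0$, then $[\Gamma,P_0]R_0^2$ is compact by (\ref{compact}). It is a multiplication operator in momentum space, so it is zero. Thus $\Gamma$ commutes with $\vec\alpha\cdot\vec p+\beta$ for all $\vec p$, and it is a scalar. Remark 2 of Ref.~\cite{Chen} reaches the opposite conclusion by expanding in the bound states, but these are not complete, and the Coulomb Hamiltonian also has the continuum $E\le-1$. Neither the CHSH observables nor the Peres-Mermin observables of that work meet its measurability criterion. The Theorem shows that its physical conclusion is nevertheless correct.

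\medskip
\emph{Remark 3.} The energy can be dropped from the generators if $H$ has no eigenvalue above $1$, as is the case for the Coulomb potential~\cite{Thaller}. More precisely, $\Al$ then equals the von Neumann algebra $\mathcal S$ generated by the spin at different times, $s_i(t)=e^{iht}s_ie^{-iht}$.

By (\ref{compact}) and (\ref{Gfree}), $\sum_is_i^2=1+2h^{-2}+Y$, with $Y$ bounded and $Yh^{-2}$ compact. By the RAGE theorem~\cite{Teschl}, the time average of $Y$ converges strongly to $\sum_EP_EYP_E$, where the $P_E$ are the eigenprojections of $h$. Hence $2h^{-2}+\sum_EP_EYP_E$ belongs to $\mathcal S$. This operator has pure point spectrum on the span of the eigenvectors of $h$, and it equals $2h^{-2}$ on the continuous subspace $\Hs_c$. So $\mathcal S$ contains the projector $P_c$ onto $\Hs_c$, and also $e^{iht}P_c$.

The closed span of $\mathcal S\Hs_c$ is $\Al$-invariant, and its orthogonal complement is zero by (N). For $X\in\mathcal S$ and $\psi\in\Hs_c$, we have $e^{iht}X\psi=X(t)e^{iht}P_c\psi$. Every operator that commutes with $\mathcal S$ therefore commutes with $e^{iht}$. The double commutant theorem gives $\mathcal S=\Al$.

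\section{Quantum contextuality for zero potential and for the Dirac oscillator}

The hypothesis $V\ne0$ is necessary. For a free electron, $\Hs_+\cong L^2(\mathbb R^3,\mathbb C^2)$ in momentum space, and every translation-invariant observable has the form
\begin{equation}
X=x_0(\vec p\,)+\vec x(\vec p\,)\cdot\vec\sigma.
\end{equation}
This covers $\Al$, and even the algebra generated by the measurable parts $P_0\Gamma P_0$ of all constant matrices. A pure state defines a momentum distribution and a Bloch vector $\vec b(\vec p\,)$. Draw $\vec p$ from this distribution, and then draw a unit vector $\vec\xi$ with density $\max(0,\vec\xi\cdot\vec b\,)/\pi$. Assign to $X$ the value
\begin{equation}
x_0(\vec p\,)+|\vec x(\vec p\,)|\;\mathrm{sgn}\big[\vec\xi\cdot\vec x(\vec p\,)\big].
\end{equation}
At each $\vec p$ this is the KS model of a qubit~\cite{KS}, which reproduces the Born rule. Commuting observables have collinear vectors $\vec x(\vec p\,)$ for almost every $\vec p$, so their joint distributions are reproduced as well. Mixed states are treated by mixing the models. Hence no state of a free electron violates any noncontextuality inequality with these observables.

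The same model applies to a Schr\"odinger electron in any electrostatic potential. Its spin commutes with its Hamiltonian, so the algebra generated by the two consists of $2\times2$ matrix functions of the energy. One only has to replace $\vec p$ by $E$.

We turn to the Dirac oscillator~\cite{MS}, with frequency $\Omega>0$:
\begin{equation}
H=\vec\alpha\cdot(\vec p-i\Omega\beta\vec r\,)+\beta=\begin{pmatrix}1&\vec\sigma\cdot(\vec p+i\Omega\vec r\,)\\ \vec\sigma\cdot(\vec p-i\Omega\vec r\,)&-1\end{pmatrix}.
\end{equation}
Here the measurable parts $P\Gamma P$ of the constant matrices generate all of $\mathcal L(\Hs_+)$. To see this, note that $H-\beta$ anticommutes with $\beta$. Thus $|H|\ge1$ commutes with $\beta$, and
\begin{equation}
\{\beta,2P-1\}=2|H|^{-1}.
\end{equation}
A bounded operator that commutes with $P$ and with all constant matrices therefore commutes with $H$, and it acts on the orbital variables only. Its matrix in the Hermite basis then commutes with all the ladder operators $p_i\pm i\Omega x_i$, so it is a scalar. By the double commutant theorem, $P$ and the constant matrices generate $\mathcal L(\Hs)$. Compressing with $P$ proves the claim. The construction (\ref{pi}), with a single block, now gives $\mathcal I=2\sqrt2$ with measurable observables throughout any prescribed finite-dimensional subspace of $\Hs_+$. It also gives the Peres-Mermin value $6$ in all states.

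Spin and energy alone do not suffice for the oscillator. Both $H$ and $\vec\Sigma$ commute with $\hat N+(1-\beta)/2$, where $\hat N$ counts oscillator quanta. The kernel of this operator is a doublet with $E=1$, on which $\Al$ acts as the algebra of one qubit. So the conclusion of the Theorem does not follow from the mere presence of spin-orbit coupling.

\section{Conclusions}

For a Dirac electron in an admissible electrostatic potential, the observables generated by the measurable spin and the energy are KS contextual if and only if the potential is nonzero. When it is nonzero, one set of four observables gives $2\sqrt2$ for all bound states. For hydrogenlike ions with $Z\le137$, these observables are generated by the spin at different times. Compared with Ref.~\cite{Chen}, the violation is maximal, the settings are the same for all bound states, the potential is general, and the observables preserve the sign of the energy. Both relativity and the field are needed, since together they let the spin reach the orbital degrees of freedom that supply the additional contexts.

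Our results belong to the one-particle Dirac theory, and measurability is meant in the sense of Ref.~\cite{Chen}. Apart from the example in Remark 1, the proof establishes that the settings exist but gives no finite sequence of operations that implements them. It remains open how the time needed for a given violation grows as the field becomes weak.

\begin{thebibliography}{99}

\bibitem{KS} S. Kochen and E. P. Specker, J. Math. Mech. \textbf{17}, 59 (1967).

\bibitem{Cabello03} A. Cabello, Phys. Rev. Lett. \textbf{90}, 190401 (2003).

\bibitem{GK} A. Grudka and P. Kurzy\'nski, Phys. Rev. Lett. \textbf{100}, 160401 (2008).

\bibitem{Chen} J.-L. Chen, H.-Y. Su, C. Wu, D.-L. Deng, A. Cabello, L. C. Kwek, and C. H. Oh, Phys. Rev. A \textbf{87}, 022109 (2013); arXiv:1201.5590.

\bibitem{SCL} H.-Y. Su, J.-L. Chen, and Y.-C. Liang, arXiv:1407.1451.

\bibitem{Hance} J. R. Hance and R. Campos Delgado, arXiv:2610.00274.

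\bibitem{DG} P. Dasgupta and D. Gangopadhyay, arXiv:2612.05619.

\bibitem{selfadj} G. Nenciu, Helv. Phys. Acta \textbf{50}, 1 (1977); M. Klaus, Helv. Phys. Acta \textbf{53}, 463 (1980). See also Sec.~2.2 of M. J. Esteban, M. Lewin, and \'E. S\'er\'e, arXiv:2003.04004.

\bibitem{Thaller} B. Thaller, \emph{The Dirac Equation} (Springer, Berlin, 1992).

\bibitem{Tsirelson} B. S. Cirel'son, Lett. Math. Phys. \textbf{4}, 93 (1980). The idea of deducing maximal violation from the structure of an operator algebra goes back to L. J. Landau, Phys. Lett. A \textbf{120}, 54 (1987), and S. J. Summers and R. Werner, Commun. Math. Phys. \textbf{110}, 247 (1987).

\bibitem{SimonSG} B. Simon, Bull. Amer. Math. Soc. \textbf{7}, 447 (1982), Sec.~C5.

\bibitem{SimonTI} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed. (AMS, Providence, 2005), Theorem 4.1.

\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).

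\bibitem{FH} R. Froese and I. Herbst, Commun. Math. Phys. \textbf{87}, 429 (1982).

\bibitem{Carleman} A. Berthier and V. Georgescu, J. Funct. Anal. \textbf{71}, 309 (1987); N. Boussa\"id and A. Comech, arXiv:1211.3336; B. Cassano, arXiv:1803.00603.

\bibitem{Jerison} D. Jerison, Adv. Math. \textbf{62}, 118 (1986).

\bibitem{Cabello08} A. Cabello, Phys. Rev. Lett. \textbf{101}, 210401 (2008).

\bibitem{VW} F. Verstraete and M. M. Wolf, Phys. Rev. Lett. \textbf{89}, 170401 (2002).

\bibitem{Teschl} G. Teschl, \emph{Mathematical Methods in Quantum Mechanics} (AMS, Providence, 2009), Sec.~5.2.

\bibitem{MS} M. Moshinsky and A. Szczepaniak, J. Phys. A \textbf{22}, L817 (1989).

\end{thebibliography}

\end{document}
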